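\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\DeclareMathOperator{\JType}{JType}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\newcommand{\HHH}{\mathrm H}
\newcommand{\Hev}{\mathrm H^{\rm ev}}
\newcommand{\bG}{\mathbb G}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
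\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\ul}{\underline}


\begin{document}

\title[Distinguished $\pi$-points]{Distinguished $\pi$-points and Jordan type stratifications for finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every equivalence class of $\pi$-points of a finite group scheme $G$ contains a {\it distinguished} representative. It is unique up to scalars and conjugation, and is compatible with all homomorphisms of group schemes. For finite groups it is given by an explicit formula. Consequently every finite dimensional $kG$-module has a well defined, semicontinuous Jordan type at every point of $\Pi(G)$, with no maximality hypothesis. We extend the theorem of Friedlander and Pevtsova on maximal $j$-rank to all points near which the $j$-rank is constant, and prove a converse for finite groups. We also associate equivariant vector bundles on a finite cover of $\Pi(G)$ to modules of constant Jordan type, and show that the bundles $\cF_1,\ldots,\cF_{p-1}$ of Benson and Pevtsova do not depend on the choice of generators.
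\end{abstract}

\maketitle

\section{Introduction}

The work of D.~Quillen \cite{Q} and J.~Carlson \cite{C} relates the spectrum of the cohomology of a finite group to nilpotent operators on its modular representations. For a finite group scheme $G$ over a field $k$ of characteristic $p>0$, E.~Friedlander and J.~Pevtsova \cite{FP07} assembled such operators, the $\pi$-points, into a space $\Pi(G)\simeq\Proj\Hev(G,k)$. A point of $\Pi(G)$ is an equivalence class of $\pi$-points. Whether a module $M$ is free at a $\pi$-point depends only on the class, but the Jordan type of $M$ may vary within the class.

Friedlander, Pevtsova and A.~Suslin \cite{FPS} proved that the Jordan type does not vary at generic points, or at points where it is maximal. The main theorem of \cite{FP10} refines this one power at a time: if the $j$-th power of a $\pi$-point has the largest possible rank on $M$, then so does the $j$-th power of every equivalent $\pi$-point. The remaining classes form the non-maximal rank variety $\Gamma^j(G)_M$. The theorem gives no information inside this variety, which may contain whole components of $\Pi(G)$. A stratification by all Jordan types is constructed in \cite{FP10} only for infinitesimal $G$, where one-parameter subgroups supply a preferred operator in each class.

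In this paper we find preferred operators for every finite group scheme, and so dispense with the maximality hypothesis. The essential case is that of an elementary abelian $p$-group $E$ of rank $n$. Let $J\subset kE$ be the radical, with $k$ algebraically closed. For $n\geq2$ the projection $J\to J/J^2=E\otimes k$ has no linear section compatible with subgroups. It does have the non-linear section
$$
v\ \longmapsto\ \sum_{1\neq g\in E}\Big(\prod_{\chi:E\to\bF_p,\ \chi(g)=1}\chi(v)\Big)^{1/p^{n-1}}(1-g),
$$
and this section commutes with all homomorphisms of elementary abelian groups.

The closest earlier work is due to Friedlander. Pevtsova's survey \cite{P} asks whether the global operator and vector bundles of \cite{FP11} have analogues for finite groups. In \cite{F19}, Friedlander observes that there appears to be no canonical operator attached to a point of $J/J^2$. He obtains a global operator and vector bundles for finite groups by using all of $J$ as a space of parameters. Our parameter space is instead projective and finite over $\Pi(G)$, and this is what makes the Jordan type a function on $\Pi(G)$. The later paper \cite{F25} studies Jordan type functions for infinitesimal group schemes, and compares the bundles defined by two choices of operator up to $\mathbb A^1$-homotopy. K.~Coulembier and J.~Flake \cite{CF} use embeddings $E\subset\bG_a$ to obtain preferred operators at the points lying on no $\bF_p$-rational hyperplane. Such embeddings also motivate the formula above, although they play no part in the proofs.

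In Section \ref{recollect} we recall what is needed about $\pi$-points. Section \ref{elementary} establishes the naturality of the formula (Theorem \ref{natural}) and a uniqueness property. In Section \ref{general} we combine it with one-parameter subgroups to obtain a closed cone $\cN(G)\subset kG$ of {\it distinguished} elements, which generalizes the restricted nullcone of a Lie algebra. Theorem \ref{cone} shows that $\Pi(G)$ is the space of $G(k)$-orbits of lines in this cone.

Section \ref{function} contains the main result, Theorem \ref{main}. For every $G$, every $M$ and every $j$, the $j$-rank at distinguished $\pi$-points is a well defined, lower semicontinuous function on all of $\Pi(G)$. In Section \ref{local} we return to arbitrary representatives. The conclusion of the theorem of \cite{FP10} holds wherever this function is locally constant (Theorem \ref{locmax}), and thus on a dense open subset of $\Pi(G)$. For finite groups, this subset is exactly the set where the $j$-rank is independent of the representative and remains so after certain external tensor products (Theorem \ref{converse}).

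In Section \ref{bundles} we construct equivariant vector bundles on the projectivization of $\cN(G)$. We then strengthen the equality of maximal Jordan types of equivalent $\pi$-points to an isomorphism of vector bundles (Theorem \ref{iso}). Examples \ref{gl3}, \ref{klein} and \ref{nodescent} rule out three stronger statements: independence of the representative at all points, a tensor product formula at all points, and descent of the bundles to $\Pi(G)$.

All modules are finite dimensional. Unless stated otherwise, $j$ is an integer with $1\leq j<p$.

\section{Recollection of $\pi$-points and maximal ranks}
\label{recollect}

Let $G$ be a finite group scheme over $k$ with group algebra $kG$. A {\it $\pi$-point} is a flat map $K[t]/t^p\to KG$, for a field extension $K/k$, which factors through the group algebra of an abelian unipotent subgroup scheme of $G_K$. We identify a $\pi$-point with the image $\alpha\in KG$ of $t$. We enlarge $K$ freely, and in particular may take it to be algebraically closed.

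We say that $\beta$ {\it specializes} to $\alpha$ if every $kG$-module which is free at $\alpha$ is free at $\beta$. Two $\pi$-points are {\it equivalent} if each specializes to the other. The set of classes is $\Pi(G)$. Its closed subsets are the supports $\Pi(G)_M$, consisting of the classes at which $M$ is not free. For a subgroup scheme $H\subset G$, the set $\Pi(H)_M$ is the preimage of $\Pi(G)_M$.

The {\it $j$-rank} $\rk(\alpha^j,M)$ is the rank of $\alpha^j$ on $M_K$. We write Jordan types as $\ul a=\sum_{i=1}^p a_i[i]$. For types of the same dimension, $\ul a\leq\ul b$ means that each $j$-rank of $\ul a$ is at most that of $\ul b$.

A group scheme is {\it quasi-elementary} if it is isomorphic to $\bG_{a(d)}\times(\bZ/p)^n$ with $d,n\geq0$. Its group algebra is a polynomial ring modulo the $p$-th powers of the variables, and we denote its radical by $J$.

The following facts are from \cite[2.2, 4.2]{FP05} and \cite[3.6, 5.2, 7.5]{FP07}; see also \cite[\S1]{BIKP}.

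\begin{thm}\label{facts}
Let $G$ be a finite group scheme over $k$.
\begin{enumerate}
\item Sending $\alpha$ to the kernel of $\alpha^*:\Hev(G,k)\to\Hev(K[t]/t^p,K)$ identifies $\Pi(G)$ with $\Proj\Hev(G,k)$, and $\Pi(G)_M$ with the cohomological support of $M$. Moreover, $\Pi(G)_{M\otimes N}=\Pi(G)_M\cap\Pi(G)_N$.
\item Every $\pi$-point is equivalent to one which factors through a quasi-elementary subgroup scheme of some $G_K$.
\item Let $Q$ be quasi-elementary. An element of $J\subset kQ$ is a $\pi$-point if and only if it is not in $J^2$. Two such elements are equivalent if and only if they are proportional modulo $J^2$.
\end{enumerate}
\end{thm}

For $H\subset G$, the ring $\Hev(H,k)$ is finite over $\Hev(G,k)$ by the Friedlander--Suslin theorem, so $\Pi(H)\to\Pi(G)$ is finite. Induction from $H$ to $G$ is exact, and $\Ext^*_G(-,\ind_H^GN)\simeq\Ext^*_H(-,N)$ as $\Hev(G,k)$-modules. Hence
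\begin{equation}\label{indsupp}
\Pi(G)_{\ind_H^GN}\ \text{ is contained in the image of }\ \Pi(H)_N.
\end{equation}

Next is the theorem which we shall extend.

\begin{thm}[{\cite[Theorem 4.6]{FP10}}]\label{FP}
Let $M$ be a $kG$-module, and let $\alpha$ be a $\pi$-point whose $j$-rank on $M$ is maximal among all $\pi$-points of $G$. Then $\rk(\beta^j,M)=\rk(\alpha^j,M)$ for every $\pi$-point $\beta$ which specializes to $\alpha$.
\end{thm}

\begin{lemma}\label{abelian}
Let $C$ be a non-trivial abelian unipotent finite group scheme over an algebraically closed field $K$. Let $m$ be the maximal $j$-rank of a $KC$-module $M$. Then $\Pi(C)$ is irreducible, and every representative of its generic point has $j$-rank $m$. Moreover, $\rk(b^j,M)\leq m$ for every $L/K$ and every $b\in LC$ with $b^p=0$.
\end{lemma}

\begin{proof}
By \cite[14.4]{W} applied to the Cartier dual, $KC\simeq K[x_1,\ldots,x_n]/(x_i^{p^{e_i}})$. Thus the cohomology ring modulo nilpotents is a polynomial ring, and $\Pi(C)$ is irreducible. The second assertion follows from Theorem \ref{FP}. The elements with $b^p=0$ form a linear subspace in which the $\pi$-points are a non-empty open subset. This gives the last assertion.
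\end{proof}

The equality of ranks in the next lemma is the key step of \cite[\S1]{FPS} and \cite[Theorem 4.2]{FP10}. We give a short proof which also yields a map between the kernels.

\begin{lemma}\label{subst}
Let $\alpha,b,c$ be commuting endomorphisms of a finite dimensional $K$-vector space $M$, with $c$ nilpotent. Put $O=K[\lambda]_{(\lambda)}$, let $\tau=\alpha+\lambda b$ act on $M\otimes O$, and set $\beta=\alpha+bc$. Define
$$\ev:M\otimes O\to M,\qquad m\otimes f\mapsto f(c)m.$$
Assume that the rank of $\tau^j$ over $K(\lambda)$ equals $\rk\alpha^j$. Then
\begin{enumerate}
\item $\rk\beta^j=\rk\alpha^j$;
\item $\ev$ maps $\Ker\tau^j$ onto $\Ker\beta^j$;
\item $b(\Ker\alpha\cap\Img\alpha^{j-1})\subset\Img\alpha^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\ev$ is surjective with kernel $(\lambda-c)(M\otimes O)$, and $\ev\circ\tau=\beta\circ\ev$. By hypothesis, $X=\Coker\tau^j$ is $O$-free of rank $e=\dim\Coker\alpha^j$. Since $c$ is nilpotent, $\lambda-c$ has determinant $\lambda^e$ on $X$. So it is injective on $X$, and $\Coker\beta^j=X/(\lambda-c)X$ has dimension $e$. This proves (1).

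If $\beta^jm=0$, then $\tau^j(m\otimes1)=(\lambda-c)m'$ for some $m'$. Injectivity on $X$ gives $m'=\tau^jm''$. Now $m\otimes1-(\lambda-c)m''$ lies in $\Ker\tau^j$ and maps to $m$, proving (2).

By (2) with $c=0$, any $m\in\Ker\alpha^j$ lifts to an element $m+\lambda m_1+\cdots$ of $\Ker\tau^j$. Comparing coefficients of $\lambda$ gives $\alpha^jm_1+j\,b\alpha^{j-1}m=0$. Since $j$ is invertible and $\Ker\alpha\cap\Img\alpha^{j-1}=\alpha^{j-1}\Ker\alpha^j$, we obtain (3).
\end{proof}

\section{Distinguished $\pi$-points for elementary abelian $p$-groups}
\label{elementary}

In this section and the next, $k$ is algebraically closed, and $K$ denotes an algebraically closed extension of $k$.

Let $E$ be an elementary abelian $p$-group of rank $n$, and set $E^*=\Hom(E,\bF_p)$. We identify $J/J^2$, for $J\subset KE$, with $E\otimes K$ by sending $g-1$ to $g\otimes1$. Elements of $E^*$ are linear forms on $E\otimes K$.

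\begin{defn}
For $1\neq g\in E$, let
$$\nu_g=\prod_{\chi\in E^*,\ \chi(g)=1}\chi,$$
a form of degree $p^{n-1}$. For $v\in E\otimes K$, set
$$\theta_E(v)=\sum_{1\neq g\in E}\nu_g(v)^{1/p^{n-1}}(1-g)\ \in\ KE.$$
\end{defn}

Evidently $\theta_E(cv)=c\,\theta_E(v)$ for $c\in K$.

\begin{thm}\label{natural}
For every homomorphism $\phi:E\to E'$ of elementary abelian $p$-groups and every $v\in E\otimes K$,
$$\phi_*\theta_E(v)=\theta_{E'}(\phi v).$$
Moreover, $\theta_E(v)\equiv v$ modulo $J^2$.
\end{thm}

\begin{proof}
It suffices to treat inclusions, and surjections with kernel of order $p$. We may assume that $E$ and $E'$ are non-trivial, since otherwise both sides vanish.

Let $E\subset E'$, where $E'$ has rank $n'$, and write $\nu'_g$ for the forms attached to $E'$. If $g\in E'$ is not in $E$, some character takes the value $1$ on $g$ and vanishes on $E$. Hence $\nu'_g(v)=0$. If $1\neq g\in E$, then $\nu'_g(v)=\nu_g(v)^{p^{n'-n}}$, because each character of $E$ has $p^{n'-n}$ extensions to $E'$. This proves the formula for inclusions.

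Now let $E'=E/\langle z\rangle$ with $z\neq1$, and regard $E'^*$ as a subspace of $E^*$. Elements of $\langle z\rangle$ contribute nothing to $\phi_*\theta_E(v)$. Since taking $p$-th roots is additive, it is enough to show, for $g\notin\langle z\rangle$, that
\begin{equation}\label{sum}
\sum_{a\in\bF_p}\nu_{gz^a}=(\nu'_{\phi(g)})^p.
\end{equation}
Let $U\subset E^*$ be the annihilator of $g$ and $z$. Choose $\xi,\eta\in E^*$ with $\xi(g)=\eta(z)=1$ and $\xi(z)=\eta(g)=0$. The polynomial $P(X)=\prod_{u\in U}(X+u)$ is $\bF_p$-linear in $X$, a classical fact underlying the theory of Dickson invariants. Put $x=P(\xi)$ and $y=P(\eta)$, so that $\nu'_{\phi(g)}=x$.

The characters with value $1$ on $gz^a$ are $(1-ab)\xi+b\eta+u$, for $b\in\bF_p$ and $u\in U$. Therefore
$$\nu_{gz^a}=\prod_{b\in\bF_p}\big(x+b(y-ax)\big)=x^p-x(y-ax)^{p-1}.$$
The sum $\sum_{a\in\bF_p}a^i$ is $0$ for $0\leq i<p-1$ and is $-1$ for $i=p-1$. Thus $\sum_a(y-ax)^{p-1}=-x^{p-1}$, and (\ref{sum}) follows.

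To prove the congruence, we apply naturality to all maps $E\to\bZ/p$, and so reduce to $E=\langle g\rangle$. In this case
$$\theta_E(g\otimes c)=c\sum_{a\in\bF_p^\times}a^{-1}(1-g^a)\equiv-(p-1)c(g-1)=c(g-1)\pmod{J^2}.\qedhere$$
\end{proof}

Let $F$ be the self-map of $E\otimes K$ which raises the second factor to the $p$-th power. The forms $\nu_g$ have coefficients in $\bF_p$, so
\begin{equation}\label{poly}
\theta_E(F^{n-1}v)=\sum_{g\neq1}\nu_g(v)(1-g)
\end{equation}
is a polynomial in $v$. No polynomial of smaller degree would serve.

\begin{prop}
Let $f:E\otimes k\to J$ be a non-zero homogeneous polynomial map such that $f(E'\otimes k)\subset kE'$ for every subgroup $E'\subset E$. Then $\deg f\geq p^{n-1}$. If equality holds and $f$ commutes with $\Aut(E)$, then $f$ is a scalar multiple of {\rm(\ref{poly})}.
\end{prop}

\begin{proof}
Write $f=\sum_{g\neq1}f_g\cdot(1-g)$. If $\chi(g)=1$, then $g\notin\Ker\chi$, so $f_g$ vanishes on the hyperplane $(\Ker\chi)\otimes k$. These $p^{n-1}$ hyperplanes are distinct, so $\nu_g$ divides $f_g$. In degree $p^{n-1}$ the quotients $f_g/\nu_g$ are scalars. They are all equal because $\Aut(E)$ permutes the elements $g\neq1$ transitively.
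\end{proof}

\begin{ex}
Let $p=2$ and $E=\langle g,h\rangle$ of rank $2$. Put $X=g-1$ and $Y=h-1$. Then
$$\theta_E(g\otimes a+h\otimes b)=aX+bY+\sqrt{ab}\,XY.$$
These elements form a quadric cone in $J$, which contains $g-1$, $h-1$ and $gh-1$.
\end{ex}

\section{Distinguished $\pi$-points for arbitrary finite group schemes}
\label{general}

Since $k$ is algebraically closed, $G=G^0\rtimes G(k)$ and $G(K)=G(k)$. Write $K[\bG_{a(r)}]=K[T]/T^{p^r}$, and let $u_{r-1}\in K\bG_{a(r)}$ be the functional which extracts the coefficient of $T^{p^{r-1}}$. For a homomorphism $\mu:\bG_{a(r),K}\to G_K$, put $\theta_\mu=\mu_*(u_{r-1})$. This is the operator used in \cite{FP10, FP11}. It is unchanged if $\mu$ is precomposed with the Frobenius map $\bG_{a(r+1)}\to\bG_{a(r)}$. It is multiplied by $c^{p^{r-1}}$ if $\mu$ is precomposed with multiplication by $c$.

\begin{defn}\label{dist}
An element of $KG$ is {\it distinguished} if it has the form
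$$\theta_\mu+\theta_E(v),$$
where $\mu:\bG_{a(r),K}\to G_K$ is a homomorphism for some $r\geq1$, where $E\subset G(K)$ is an elementary abelian $p$-subgroup centralizing the image of $\mu$, and where $v\in E\otimes K$. Either $\mu$ or $E$ may be trivial.
\end{defn}

\begin{prop}\label{basic}
\begin{enumerate}
\item Every homomorphism of finite group schemes over $K$ takes distinguished elements to distinguished elements.
\item If $Q$ is quasi-elementary, the distinguished elements of $KQ$ map bijectively onto $J/J^2$.
\item Every distinguished element of $KG$ is a distinguished element of $KQ$ for some quasi-elementary $Q\subset G_K$. If non-zero, it is a $\pi$-point.
\item There is a reduced, closed, $G(k)$-stable cone $\cN(G)\subset kG$ whose $K$-points, for every $K$, are the distinguished elements of $KG$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (1) follows from Theorem \ref{natural}.

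For (2), let $Q=\bG_{a(d)}\times E$. By Theorem \ref{natural}, we may use $E$ itself in Definition \ref{dist}. Any two distinguished elements can be written using a common $r\geq d$. A homomorphism $\mu:\bG_{a(r)}\to\bG_{a(d)}$ is given by $\mu^*(T)=\sum_{i=r-d}^{r-1}a_iT^{p^i}$, with arbitrary $a_i\in K$. The functions $T^{p^l}$, $0\leq l<d$, form a basis of the dual of $J/J^2$ for $\bG_{a(d)}$, and
$$\theta_\mu(T^{p^l})=a_{r-1-l}^{p^l}.$$
Together with Theorem \ref{natural}, this shows that for fixed $r$ the map sending $(\mu,v)$ to the class of $\theta_\mu+\theta_E(v)$ in $J/J^2$ is bijective. This proves (2).

The image of any $\mu$ is a quotient of $\bG_{a(r)}$, and so is isomorphic to some $\bG_{a(d)}$. Taking $Q=\Img\mu\times E$, we deduce (3) from (2) and Theorem \ref{facts}(3).

For (4), fix $r\geq1$ which is at least the height of $G^0$ and at least the $p$-rank of $G(k)$. The image of any $\mu$ has height at most $r$. Composing with, or factoring through, a power of Frobenius therefore shows that this one value of $r$ suffices in Definition \ref{dist}.

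For $E\subset G(k)$ of rank $n$, let $V_E$ be the scheme of homomorphisms from $\bG_{a(r)}$ to the centralizer of $E$ in $G^0$. It is affine of finite type. Scaling on $\bG_{a(r)}$ makes its coordinate ring a connected graded algebra \cite[1.5, 1.12]{SFB}. By (\ref{poly}),
$$V_E\times(E\otimes k)\to kG,\qquad(\mu,v)\mapsto\theta_\mu+\theta_E(F^{r-1}v)$$
is a morphism, homogeneous of degree $p^{r-1}$. By the proof of (2), only the origin maps to $0$. The morphism is therefore finite, and its image is a closed cone. Let $\cN(G)$ be the union of these finitely many images. It is $G(k)$-stable by (1).
\end{proof}

If $G$ is infinitesimal of height one, $\cN(G)$ is the restricted nullcone of its Lie algebra. In general, we let $\bP(G)\subset\bP(kG)$ be the projective variety of lines in $\cN(G)$.

To compare points coming from different subgroups, we use a substitute for the Mackey formula.

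\begin{lemma}\label{mackey}
Let $H,H'\subset G$ be subgroup schemes, with $H$ unipotent. Let $x\in\Pi(H)$ and $x'\in\Pi(H')$ be closed points with the same image in $\Pi(G)$. Then, for some $g\in G(k)$, there is a closed point of $\Pi(H'\cap gHg^{-1})$ which maps both to $x'$ and to $gx\in\Pi(gHg^{-1})$.
\end{lemma}

\begin{proof}
Choose a $kH$-module $N$ with support $\{x\}$, and set $L=\ind_H^GN$. Since $H$ is unipotent and $N$ is not projective, $\HHH^1(G,L)=\HHH^1(H,N)\neq0$. By (\ref{indsupp}), the support of $L$ is exactly the image of $x$. Thus $x'\in\Pi(H')_L$.

The module $L$ is the space of sections of a $G$-equivariant vector bundle on the finite scheme $G/H$ \cite[I.5]{J}. The points of $G/H$ are the cosets $gH$ with $g\in G(k)$, and the fiber at $gH$ is the conjugate module ${}^gN$. The $H'$-orbit of $gH$ is the closed subscheme $H'/D_g$, where $D_g=H'\cap gHg^{-1}$. Let $Z$ be the disjoint union of the distinct orbits. It contains every point of $G/H$, so its ideal $I$ is nilpotent; $I$ is also $H'$-stable.

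Since $L$ is projective over $k[G/H]$, we have
$$I^iL/I^{i+1}L\simeq(I^i/I^{i+1})\otimes_{k[Z]}L/IL.$$
An equivariant coherent sheaf on $H'/D_g$ is induced from its fiber. So $L|_{H'}$ has a finite filtration whose factors have the form $\ind_{D_g}^{H'}(W\otimes{}^gN)$, for various $g$ and various $D_g$-modules $W$. The point $x'$ lies in the support of one of these factors. By (\ref{indsupp}) and the tensor product formula, it is the image of a point $y\in\Pi(D_g)_{{}^gN}$. The point $y$ is closed because it lies over $x'$, and it maps to $gx$ by the choice of $N$.
\end{proof}

The next theorem realizes inside $kG$ the Quillen stratification of $\Pi(G)$, which is due to Quillen \cite{Q} for finite groups and to Friedlander and Pevtsova \cite{FP07} in general.

\begin{thm}\label{cone}
Sending a non-zero distinguished element to its equivalence class defines a finite surjective morphism
$$q:\bP(G)\to\Pi(G)=\Proj\Hev(G,k)$$
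whose fibers are the orbits of $G(k)$. In particular, every closed point of $\Pi(G)$ has a distinguished representative in $kG$, unique up to a scalar and conjugation by $G(k)$.
\end{thm}

\begin{proof}
Let $R=k[\cN(G)]$, and let $\Theta\in R\otimes kG$ be the tautological element. Since $R$ is reduced, $\Theta^p=0$. Restriction along $t\mapsto\Theta$ gives maps
$$\HHH^{2i}(G,k)\to\Ext^{2i}_{R[t]/t^p}(R,R)=R,$$
which form a ring homomorphism $\Hev(G,k)\to R$. Its value at a point $\theta$ of $\cN(G)$ is restriction along $\theta$. Rescaling $t$ by $c$ multiplies $\HHH^{2i}(K[t]/t^p,K)$ by $c^{pi}$, so degree $2i$ is sent to degree $pi$. By Theorem \ref{facts}(1) and Proposition \ref{basic}(3), the classes of positive degree vanish simultaneously only at $\theta=0$. So the homomorphism is finite, and it defines the finite morphism $q$.

Conjugation acts trivially on cohomology, so $q$ is $G(k)$-invariant. It is surjective by parts (2) and (3) of Theorem \ref{facts} and Proposition \ref{basic}(2).

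Now let $\theta,\theta'\in kG$ be non-zero, distinguished and equivalent. Choose quasi-elementary subgroup schemes $Q,Q'$ in which they are distinguished. Lemma \ref{mackey} provides $g\in G(k)$ and a closed point of $\Pi(D)$, where $D=Q'\cap gQg^{-1}$. By surjectivity for $D$, this point has a distinguished representative $w\in kD$. In $Q'$, the elements $w$ and $\theta'$ are distinguished and equivalent. They are therefore proportional, by Theorem \ref{facts}(3) and Proposition \ref{basic}(2). The same argument in $gQg^{-1}$ shows that $w$ is proportional to $g\theta g^{-1}$.

Thus the finite morphism $\bP(G)/G(k)\to\Pi(G)$ is bijective on closed points. It is therefore a homeomorphism, and all fibers of $q$ are orbits.
\end{proof}

\section{The Jordan type function for arbitrary finite group schemes}
\label{function}

The field $k$ is arbitrary in this section and the next. A {\it distinguished $\pi$-point} of $G$ is a non-zero distinguished element of $KG$, for some algebraically closed extension $K/k$. This notion depends only on the $K$-group scheme $G_K$.

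\begin{thm}\label{main}
Let $G$ be a finite group scheme over $k$, and let $M$ be a $kG$-module.
\begin{enumerate}
\item Every $\pi$-point of $G$ is equivalent to a distinguished $\pi$-point.
\item If $\theta,\theta'$ are distinguished $\pi$-points and $\theta'$ specializes to $\theta$, then
$$\rk(\theta^j,M)\leq\rk(\theta'^j,M)\qquad(1\leq j<p).$$
In particular, equivalent distinguished $\pi$-points have the same Jordan type on $M$.
\item Write $\rk^j_M(x)$ and $\JType_M(x)$ for the $j$-rank and the Jordan type of $M$ at a distinguished representative of $x\in\Pi(G)$. Then $\rk^j_M$ is lower semicontinuous. For every $\ul a$, the set $\{x\mid\JType_M(x)\leq\ul a\}$ is closed, and
$$\Pi(G)^{\ul a}_M=\{x\mid\JType_M(x)=\ul a\}$$
is open in it.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $k$ is algebraically closed. Then (1) is the surjectivity of $q$. The $j$-rank of a distinguished $\pi$-point depends only on the point of $\bP(G)$ which it determines. The resulting function on $\bP(G)$ is $G(k)$-invariant, and each set on which it is at most a given integer is defined by the vanishing of minors. By Theorem \ref{cone}, $q$ is closed and its fibers are orbits. So the function descends to a lower semicontinuous function on $\Pi(G)$. This gives (2) and (3).

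In general, let $\bar k$ be an algebraic closure of $k$. The map $\Pi(G_{\bar k})\to\Pi(G)$ is the projection from a base change to $\bar k$. Hence it is closed and surjective, and its fibers are the orbits of $\Aut(\bar k/k)$. A distinguished $\theta\in KG$ determines a point of $\Pi(G_{\bar k})$ for each $k$-embedding of $\bar k$ in $K$, and these points make up one fiber. The rank of $\theta^j$ on $M_K$ does not involve the embedding. So the function already constructed on $\Pi(G_{\bar k})$ is constant on the fibers. It descends to $\Pi(G)$ and remains lower semicontinuous.
\end{proof}

We record some properties of this function. Part (2) shows that it extends the local Jordan type function of \cite{FP10}.

\begin{prop}
Let $M,N$ be $kG$-modules.
\begin{enumerate}
\item Let $\phi:H\to G$ be any homomorphism, and let $\theta$ be a distinguished representative of $y\in\Pi(H)$. Then $\JType_{\phi^*M}(y)$ equals $\JType_M([\phi_*\theta])$ if $\phi_*\theta\neq0$, and equals $(\dim M)[1]$ otherwise.
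\item If $G$ is infinitesimal, the value of $\JType_M$ at the class of a one-parameter subgroup $\mu$ is the Jordan type of $\theta_\mu$. If $g\in G(k)$ has order $p$, its value at the class of $g-1$ is the Jordan type of $g-1$.
\item $\JType_{M\oplus N}=\JType_M+\JType_N$, and $\JType_{M^\#}=\JType_M$ for the dual module $M^\#$.
\item $\Pi(G)_M$ is the set where $\JType_M$ is not that of a free module, and $\Gamma^j(G)_M$ is the set where $\rk^j_M$ is not maximal.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Proposition \ref{basic}(1). For (2), note that $\theta_{\langle g\rangle}(g\otimes1)$ is a unit of $k\langle g\rangle$ times $g-1$. Additivity is clear.

For the dual, let $\theta$ be distinguished in a quasi-elementary $Q$. The antipode of $KQ$ is induced by an automorphism of $Q$, and acts as $-1$ on $J/J^2$. By Proposition \ref{basic}(2), it sends $\theta$ to $-\theta$. So $\theta$ acts on $M_K^\#$ as minus its transpose.

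Part (4) follows from the definitions and Theorem \ref{FP}.
\end{proof}

\section{Locally maximal $j$-rank}
\label{local}

We now ask when an arbitrary representative may be used in place of a distinguished one. Fix $M$ and $j$, and consider three integers attached to $x\in\Pi(G)$:
\begin{itemize}
\item $r(x)=\rk^j_M(x)$;
\item $m(x)$, the largest $j$-rank of $M$ at a $\pi$-point of $C$, where $C$ ranges over the abelian unipotent subgroup schemes of all $G_K$ such that $x$ is in the image of $\Pi(C)$;
\item $\rho(x)$, the largest value of $r$ at a point which specializes to $x$.
\end{itemize}
By Theorem \ref{main}, $\rho(x)$ is the largest value of $r$ at the generic point of an irreducible component through $x$. By definition, every representative of $x$ has $j$-rank at most $m(x)$.

\begin{lemma}\label{three}
\begin{enumerate}
\item $r(x)\leq m(x)\leq\rho(x)$. If $G$ is a finite group, then $m(x)=\rho(x)$.
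\item If one representative of $x$ has $j$-rank $m(x)$, then all representatives do.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be as in the definition of $m(x)$. The generic point of $\Pi(C)$ maps to a point $y\in\Pi(G)$ which specializes to $x$. A distinguished representative of this generic point is also distinguished for $G$. By Lemma \ref{abelian}, the maximal $j$-rank for $C$ is $r(y)$, which is at most $\rho(x)$.

Suppose that $G$ is a finite group and that $y$ specializes to $x$. A distinguished representative of $y$ lies in $KE$ for some elementary abelian $E\subset G$. The image of $\Pi(E)$ is closed and contains $y$, so it contains $x$. Hence $r(y)\leq m(x)$. This proves (1).

Let $\alpha\in KC$ represent $x$ and have $j$-rank $m(x)$. Then $\alpha$ has maximal $j$-rank for $C$. By Theorem \ref{FP} for $C$, a distinguished representative of its class in $\Pi(C)$ has the same $j$-rank. Thus $r(x)=m(x)$.

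Now let $\beta\in LC'$ be any representative of $x$, with $C'$ abelian unipotent. A distinguished representative of its class in $\Pi(C')$ has $j$-rank $r(x)=m(x)$, by Theorem \ref{main}. This is maximal for $C'$, so Theorem \ref{FP} for $C'$ gives $\rk(\beta^j,M)=m(x)$.
\end{proof}

\begin{thm}\label{locmax}
Let $G$ be a finite group scheme, $M$ a $kG$-module, and $\alpha$ a $\pi$-point with class $x$. Assume that $\rk(\alpha^j,M)$ is at least the generic $j$-rank of $M$ on each irreducible component of $\Pi(G)$ which passes through $x$. Then
$$\rk(\beta^j,M)=\rk(\alpha^j,M)$$
for every $\pi$-point $\beta$ which specializes to $\alpha$.

The classes of such $\alpha$ are exactly the points near which $\rk^j_M$ is constant. They form a dense open subset of $\Pi(G)$ containing the complement of $\Gamma^j(G)_M$.
\end{thm}

\begin{proof}
The hypothesis and Lemma \ref{three} give $\rk(\alpha^j,M)=r(x)=m(x)=\rho(x)$. If $y$ specializes to $x$, then
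$$r(x)\leq r(y)\leq m(y)\leq\rho(y)\leq\rho(x).$$
All these numbers are therefore equal. By Lemma \ref{three}(2), every representative of $y$ has $j$-rank $\rho(x)$.

Thus $x$ has a representative satisfying the hypothesis if and only if $r(x)=\rho(x)$. This holds if $r$ is constant near $x$. Conversely, if it holds, then $r$ is constant on the open set obtained by removing the closed set $\{r<r(x)\}$ and the components which miss $x$. Finally, $r=\rho$ at every generic point, and at every point where $r$ is maximal.
\end{proof}

\begin{ex}\label{gl3}
Let $G=\GL_3(\bF_p)$ with $p\geq3$, and let $M$ be the natural module. There are three classes of maximal elementary abelian $p$-subgroups. One is represented by $\langle1+e,1+e^2\rangle$, with $e$ regular nilpotent. The non-trivial elements of the other two are transvections. The three components of $\Pi(G)$ meet only in the point $x$ given by a transvection.

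The function $\JType_M$ equals $[3]$ on the first component away from $x$, and equals $[2]+[1]$ on the other two components. Theorem \ref{FP} therefore applies on only one component, whereas Theorem \ref{locmax} applies at every point other than $x$.

At $x$ the conclusion is false. Put $g=1+e$ and $z=1+e^2$. The equivalent $\pi$-points $z-1$ and $(z-1)-(g-1)^2$ have ranks $1$ and $0$, while $\rho(x)=2$ for $j=1$. So the hypothesis of Theorem \ref{locmax} cannot be relaxed even by one.
\end{ex}

For a particular module, the $j$-rank can be constant on a class without being locally constant. An example is the class of $X$ for the module $k[X,Y]/(X,Y^2)$ over $k[X,Y]/(X^p,Y^p)$. The next theorem shows that for finite groups such coincidences do not survive external tensor products.

Let $H_n=\bZ/p^{n+1}$, so that $kH_n=k[u]/u^{p^{n+1}}$, and let $N_n=k[u]/u^{p^n}$. This module has constant Jordan type $p^n[1]$.

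\begin{thm}\label{converse}
For $x\in\Pi(G)$, the following are equivalent.
\begin{enumerate}
\item $r(x)=m(x)$.
\item For every $n\geq0$, the $j$-rank of $M\boxtimes N_n$ is the same at all $\pi$-points of $G\times H_n$ which represent the image $x'$ of $x$.
\end{enumerate}
If $G$ is a finite group, these conditions hold if and only if $\rk^j_M$ is constant near $x$.
\end{thm}

\begin{proof}
A distinguished representative $\theta$ of $x$ also represents $x'$. Its $j$-rank on $M\boxtimes N_n$ is $p^nr(x)$.

Assume (1). Let $C'\subset(G\times H_n)_K$ be abelian unipotent, with $x'$ in the image of $\Pi(C')$. By Lemma \ref{three}(2) for $G\times H_n$, it suffices to show that every $\pi$-point $\gamma$ of $C'$ has $j$-rank at most $p^nm(x)$.

Let $C$ be the image of $C'$ in $G_K$. Take a $\pi$-point of $C'$ representing $x'$. Testing on modules inflated from $G$, including $kG$, shows that its projection to $C$ is a $\pi$-point representing $x$. So $C$ occurs in the definition of $m(x)$.

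Write $\gamma=\sum b_iu^i$ with $b_i\in LC$. Since $\gamma^p=0$, we have $b_i^p=0$ for $i<p^n$. On $M\boxtimes N_n$, the element $\gamma$ acts as $b=\sum_{i<p^n}b_iu^i$. Regard $u$ as an indeterminate. Then $b$ is an element of $L(u)C$ with $b^p=0$, and so has $j$-rank at most $m(x)$ on $M$ by Lemma \ref{abelian}. The Smith normal form of $b^j$ over $L[[u]]$ now gives the required bound modulo $u^{p^n}$.

Conversely, suppose that $r(x)<m(x)$. Choose an abelian unipotent $C$ such that $KC$ contains both a distinguished representative $\theta$ of $x$ and a $\pi$-point $b$ of $j$-rank $m(x)$. Put $\gamma=\theta+ub\in K(C\times H_n)$, so that $\gamma^p=0$. Freeness over $K[t]/t^p$ means that the $(p-1)$-rank is as large as the dimension allows. So Lemma \ref{subst}(1), applied in both directions, shows that a module is free at $\gamma$ if and only if it is free at $\theta$. Thus $\gamma$ is a $\pi$-point representing $x'$.

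Over $K[[u]]$, the operator $(\theta+ub)^j$ has rank at least $\rk(b^j,M)=m(x)$, and its reduction modulo $u$ has rank $r(x)$. Its Smith normal form therefore has $r(x)$ unit entries and a further non-zero entry $u^e$. For $p^n>e$, the $j$-rank of $\gamma$ on $M\boxtimes N_n$ exceeds $p^nr(x)$. So (2) fails.

The last assertion follows from Lemma \ref{three}(1) and Theorem \ref{locmax}.
\end{proof}

We close this section with a limitation: no choice of representatives makes the Jordan type multiplicative at every point.

\begin{ex}\label{klein}
Let $p=2$, let $E=\langle g,h\rangle$ have rank $2$, and let $\omega\in k\setminus\bF_2$. Let $g$ and $h$ act on $M=k^2$ by $1+e$ and $1+\omega e$, where $e\neq0$ and $e^2=0$. The ideal $J^2$ annihilates both $M$ and $M\otimes M$, so the Jordan types of these modules are independent of the representative. The element $\omega(g-1)+(h-1)$ acts as zero on $M$. It acts as $(\omega+\omega^2)\,e\otimes e\neq0$ on $M\otimes M$.
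\end{ex}

\section{Vector bundles associated to families of $\pi$-points}
\label{bundles}

Assume again that $k$ is algebraically closed. Let $S$ be a reduced $k$-scheme of finite type, and let $\cL$ be a line bundle on $S$. Let $\alpha:M\otimes\cO_S\to M\otimes\cL$ be a map with $\alpha^p=0$. Following \cite{BP}, and suppressing twists by $\cL$, we define a subquotient of $M\otimes\cO_S$ by
$$\cF_j(\alpha)=\frac{\Ker\alpha\cap\Img\alpha^{j-1}}{\Ker\alpha\cap\Img\alpha^j}.$$

If $\alpha^i$ has constant rank, its cokernel is locally free because $S$ is reduced. Its kernel and image are then subbundles whose formation commutes with base change. If $\alpha$ has constant Jordan type $\ul a$, the same is true of $\Ker\alpha\cap\Img\alpha^i$, which is the kernel of the surjection $\Img\alpha^i\to\Img\alpha^{i+1}$. In that case $\cF_j(\alpha)$ is a vector bundle of rank $a_j$, and its formation commutes with base change (compare \cite[2.1]{BP}).

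The inclusion $\cO(-1)\subset kG\otimes\cO$ on $\bP(G)$ defines, for every $kG$-module $M$, a $G(k)$-equivariant operator
$$\Theta_M:M\otimes\cO\to M\otimes\cO(1).$$
For infinitesimal $G$, it pulls back to the operator of \cite{FP11}. The preceding remarks and Section \ref{general} give the following.

\begin{prop}
Let $G$ be a finite group scheme and $M$ a $kG$-module.
\begin{enumerate}
\item If $M$ has constant $j$-rank, then the kernel, image and cokernel of $\Theta_M^j$ are $G(k)$-equivariant vector bundles on $\bP(G)$.
\item On the reduced stratum $q^{-1}(\Pi(G)^{\ul a}_M)$, the restriction of $\Theta_M$ defines a $G(k)$-equivariant vector bundle $\cF_j(\Theta_M)$ of rank $a_j$.
\end{enumerate}
These bundles commute with restriction to subgroup schemes. On the category of modules of constant Jordan type, they are functorial in $M$.
\end{prop}

We next show that, for a quasi-elementary group scheme and at points of maximal type, the bundles $\cF_j$ do not depend on the representatives chosen. The equality of their ranks is the theorem of \cite{FPS} for these group schemes. The {\it generic Jordan type} of a $kQ$-module is the type of a generic element of $J$; it dominates the type of every element of $J$.

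\begin{thm}\label{iso}
Let $Q$ be quasi-elementary, and let $M$ be a $kQ$-module of generic Jordan type $\ul a$. Let $\alpha,\beta\in J\otimes\HHH^0(S,\cL)$ be congruent modulo $J^2\otimes\HHH^0(S,\cL)$. Assume that $\alpha$ has Jordan type $\ul a$ on $M$ at every point of $S$. Then so does $\beta$, and
$$\cF_j(\alpha)\simeq\cF_j(\beta)\qquad(1\leq j<p)$$
as vector bundles on $S$.
\end{thm}

\begin{proof}
The difference $\beta-\alpha$ is a finite sum of products $bc$, with $b\in J$ and $c\in J\otimes\HHH^0(S,\cL)$. By induction, we may assume that $\beta=\alpha+bc$.

At each closed point $s\in S$, the hypothesis of Lemma \ref{subst} holds for all $j$, because $\ul a$ is the generic type. By part (1) of that lemma, $\beta$ has constant type $\ul a$. Now apply part (3) to $\beta(s)$ and an arbitrary element of $J$. It shows that $J$ annihilates every fiber of $\cF_j(\beta)$. Since $S$ is reduced,
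\begin{equation}\label{kill}
J\cdot\cF_j(\beta)=0.
\end{equation}

Let $Y$ be the total space of $\cL$, with zero section $i:S\to Y$. Let $\lambda$ be the tautological section of the pull-back of $\cL$ to $Y$, and put $\tau=\alpha+\lambda b$. The type of $\tau$ is everywhere at most $\ul a$, and equals $\ul a$ along the zero section. It is therefore constant on an open neighborhood of the zero section. On this neighborhood $\cF_j(\tau)$ is a vector bundle, and $i^*\cF_j(\tau)=\cF_j(\alpha)$.

The section $c$ is a map $\cL^{-1}\to J\otimes\cO_S$. It extends to a homomorphism of $\cO_S$-algebras $\operatorname{Sym}(\cL^{-1})\to kQ\otimes\cO_S$, given in a local trivialization by $\lambda\mapsto c$. Since $J$ is nilpotent, a function which is invertible at a point of the zero section is sent to a unit. We thus obtain a globally defined $\cO_S$-linear map
$$\ev:i^{-1}(M\otimes\cO_Y)\to M\otimes\cO_S,$$
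which satisfies $\ev\circ\tau=\beta\circ\ev$ and $\ev\circ\lambda=c\circ\ev$.

The first identity shows that $\ev$ induces a map $i^{-1}\cF_j(\tau)\to\cF_j(\beta)$. By the second identity and (\ref{kill}), this map vanishes on multiples of $\lambda$. It therefore factors through a map of vector bundles
$$\Phi:\cF_j(\alpha)\to\cF_j(\beta).$$

The fiber of $\Phi$ at a closed point $s$ is induced by the map $\ev$ of Lemma \ref{subst} for $\alpha(s)$, $b$ and $c(s)$. By part (2) of that lemma, $\ev$ carries $\tau^{j-1}\Ker\tau^j$ onto $\beta^{j-1}\Ker\beta^j$. These are the numerators in the definition of $\cF_j$, so $\Phi$ is surjective on fibers. Both bundles have rank $a_j$, so $\Phi$ is an isomorphism.
\end{proof}

Let $E$ be elementary abelian of rank $n$. A linear section $\sigma:J/J^2\to J$ defines an element of $J\otimes\HHH^0(\bP(E\otimes k),\cO(1))$. For $M$ of constant Jordan type, denote the resulting bundle by $\cF_j^\sigma(M)$. The bundles of D.~Benson and Pevtsova \cite{BP} arise from the section spanned by the elements $g_i-1$, for a basis $g_1,\ldots,g_n$ of $E$.

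\begin{cor}\label{compare}
Let $G$ be a finite group, $M$ a $kG$-module of constant Jordan type, and $E\subset G$ an elementary abelian $p$-subgroup of rank $n\geq1$.
\begin{enumerate}
\item Up to isomorphism, $\cF_j^\sigma(M|_E)$ does not depend on $\sigma$.
\item On $\bP(J)\setminus\bP(J^2)$, the bundle $\cF_j$ of the tautological operator is the pull-back of $\cF_j^\sigma(M|_E)$ along the projection to $\bP(J/J^2)$.
\item Let $f:\bP(E\otimes k)\to\bP(G)$ be the morphism defined by {\rm(\ref{poly})}. Then
$$f^*\cF_j(\Theta_M)\simeq(F^{n-1})^*\cF_j^\sigma(M|_E),$$
where $F$ raises $\bF_p$-rational coordinates to the $p$-th power.
\end{enumerate}
\end{cor}

\begin{proof}
In each case, the two bundles are defined by operators which are congruent modulo $J^2$. In (3), this is the congruence of Theorem \ref{natural}, with $\cL=\cO(p^{n-1})$. Apply Theorem \ref{iso}.
\end{proof}

Part (2) shows that, for the bundles $\cF_j$ with $j<p$, nothing is lost by replacing the large parameter space $J$ of \cite{F19} with $J/J^2$. Our argument does not cover $j=p$, since Lemma \ref{subst}(3) requires $j$ to be invertible. The final example shows that the finite cover $\bP(G)$ cannot be replaced by $\Pi(G)$ itself.

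\begin{ex}\label{nodescent}
Let $G=E\rtimes\bF_{p^2}^\times$ with $E=\bF_{p^2}$, and let $M=\Omega^2k$. The group $\bF_{p^2}^\times$ acts on $\bP(E\otimes k)=\bP^1$ through a group of order $p+1$ acting faithfully. The morphism $q\circ f$ factors through the quotient by this group. So every line bundle pulled back to $\bP^1$ from $\Pi(G)$ has degree divisible by $p+1$.

On the other hand, $\cF_1^\sigma(M|_E)\simeq\cO(-p)$ by \cite[3.4]{BP}. Corollary \ref{compare} gives $f^*\cF_1(\Theta_M)\simeq\cO(-p^2)$. Hence neither $\cF_1(\Theta_M)$ nor any of its Frobenius pull-backs is the pull-back of a vector bundle on $\Pi(G)$.
\end{ex}

\end{document}
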